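\documentclass{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Genus of acylindrical surfaces]{A homological bound for the genus of acylindrical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eudave-Mu\~noz and Neumann-Coto proved that a closed acylindrical surface in the complement of a link made of $n$ rational tangles has genus at most $2n-4$. We give a simpler proof, by a dimension count in mod 2 homology, which improves the bound to $n-2$. The same count gives their bounds for knots made of alternating tangles and for triangulated orientable manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed incompressible surface in a 3-manifold $M$, and let $M_F$ be the result of cutting $M$ along it. The surface is {\it acylindrical} if every properly embedded annulus in $M_F$ is compressible or boundary parallel. The standard examples are the closed embedded totally geodesic surfaces in hyperbolic manifolds.

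Hass \cite{H} bounded the genus of an acylindrical surface in a hyperbolic manifold by a multiple of the volume. Eudave-Mu\~noz and Neumann-Coto \cite{EN} found combinatorial bounds. Their Theorem 1 gives the bound $2n-4$ for a link decomposed into $n$ rational tangles, and their Theorem 2 extends it to a prime knot decomposed into alternating tangles, $n$ of them rational. They also give the bound $\frac{t+1}{2}$ for a closed manifold with $t$ tetrahedra; a related estimate was later obtained by Ichihara, Kobayashi and Rieck \cite{IKR}. The proofs in \cite{EN} take place on the surface. The edges of a cell decomposition are sorted into good, fair and bad ones, an essential curve avoiding the bad edges is shown to produce an essential annulus, and the bad edges are counted in each kind of face.

Here we count in the complement of the surface. A surface $F$ of genus $g$ cuts the projection sphere, minus the $n$ tangles, into pieces, and at most $2n-4$ of these are not rectangles. For each side $W$ of $F$ the pieces carry $H_2(W,F;\mathbb Z/2)$, which has dimension $g$. If $W$ misses the link, a class carried by rectangles alone is a union of annuli and M\"obius bands, and so is zero. For knots this already gives $g\le 2n-4$. For links we add one parity condition for each stretch of the link that runs parallel to $F$, and the two sides together give $g\le n-2$. No edges have to be sorted, and no boundary parallel annuli have to be excluded, since they are null-homologous. The count also replaces the longest argument in the proof of Theorem 2 of \cite{EN}, which pairs off the sheets of a surface inside an alternating tangle.

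Counting the pieces that are not products goes back to Kneser \cite{K} and Haken \cite{Ha}, and building annuli out of rectangles is the basic idea of \cite{EN}. The position of $F$ in Lemma 2 is essentially that of Menasco \cite{M}, as adapted to tangles in \cite{EN} and by Ozawa \cite{O}. Claim 1 uses Menasco's innermost curve argument, which was extended to almost alternating knots in \cite{ABB}, and the proof of Claim 2 follows that of Claim 1 in \cite{EN}. We assume no result of these papers beyond standard 3-manifold topology. The examples constructed in the later sections of \cite{EN} are independent of the bounds, and we do not discuss them.

\section{Genus bounds from triangulations and rational tangles}

Throughout, $M$ is a closed orientable 3-manifold or the exterior of a link $k$ in $S^3$, and $F\subset M$ is a closed, connected, two-sided acylindrical surface of genus $g\ge1$. The two copies of $F$ in $\partial M_F$ are denoted by $\overline F$. Homology has coefficients in $\mathbb Z/2$.

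\begin{lemma}
\begin{enumerate}
\item[(i)] $M$ is irreducible.
\item[(ii)] If $A$ is a disc, annulus or M\"obius band properly embedded in $M_F$ with $\partial A\subset\overline F$, then $\partial A$ is null-homologous in $\overline F$.
\item[(iii)] No annulus in $M_F$ joins $\overline F$ to an essential curve of $\partial M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an annulus with essential boundary in $\overline F$ cuts off from $M_F$ a region $T$ which is a solid torus, or a connected sum of one with another manifold. The annulus is incompressible, hence boundary parallel. If the parallelism were on the side away from $T$, a component of $M_F$ would be homeomorphic to $T$ and $F$ would compress. So $T$ is the parallelism.

(i) As $F$ is incompressible, it suffices to show that $M_F$ is irreducible. Given an essential sphere in $M_F$, push an essential annulus of $\overline F$ into $M_F$ and tube it to the sphere. The new annulus is boundary parallel, so it separates. It then cuts off a region $T$ as above which is not a solid torus, a contradiction.

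(ii) For a disc or a compressible annulus, the curves of $\partial A$ bound discs in $\overline F$. For a boundary parallel annulus they cobound an annulus. If a M\"obius band had essential boundary, its neighborhood would be a region $T$ around which the frontier winds twice, which is not a parallelism.

(iii) Such an annulus is not boundary parallel, so it compresses, and then so does $\partial M$. By (i), $M$ is a solid torus, which contains no closed incompressible surface.
\end{proof}

The method is easiest to see for triangulations. The next proposition is the orientable case of Proposition 1 of \cite{EN}, and is not needed later.

\begin{proposition}
If $M$ is closed and has a (pseudo)triangulation with $t$ tetrahedra, then $2g\le t+1$.
\end{proposition}

\begin{proof}
Put $F$ in normal position. Delete from the 2-skeleton the $t-1$ faces dual to a maximal tree of the dual graph. This leaves a complex $K$ with $t+1$ faces whose complement is an open ball. Loops in $M_F-K$ are null-homotopic in $M$, and therefore in $M_F$. By duality, every class in $H_2(M_F,\overline F)$ is represented by a union of pieces of faces of $K$.

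Each face is cut by $F$ into rectangles, corner triangles and one central piece. Consider a relative cycle with no central piece. Its triangles form cones on the vertices, whose bases are null-homologous in $\overline F$ by incompressibility. Its rectangles meet in even numbers along segments of edges, and pairing off neighbors there turns them into embedded annuli and M\"obius bands. By Lemma 1(ii), the boundary of the cycle is zero in $H_1(\overline F)$. So the image of $H_2(M_F,\overline F)\to H_1(\overline F)$ has dimension at most $t+1$. By duality, this dimension is $\frac12\dim H_1(\overline F)=2g$.
\end{proof}

We turn to links. A {\it tangle} is a ball with two properly embedded arcs, its {\it strings}. It is {\it rational} if both strings can be pushed simultaneously into the boundary, fixing their endpoints. A {\it decomposition of $k$ into tangles} consists of a sphere $S$ and disjoint balls $B_i$, each meeting $S$ in a disc and $k$ in a tangle, such that the rest of $k$ lies in $S_0=S-\bigcup \operatorname{int}B_i$.

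\begin{theorem}
Let $k$ be a link decomposed into $n$ rational tangles. Every closed acylindrical surface in the exterior of $k$ has genus $g\le n-2$. In particular $g\le 2n-4$.
\end{theorem}

We prepare the proof for an arbitrary decomposition, assuming only that $F$ misses the balls whose tangles are not rational. Call the circles $S\cap\partial B_i$ {\it equators}, the points of $k\cap\partial B_i$ {\it punctures}, and the arcs of $k\cap S_0$ {\it strands}. The surface $S_0$ divides the exterior of the $B_i$ into an upper ball $B_+$ and a lower ball $B_-$. If the strings of a tangle can be isotoped into $S$, we do so and remove its ball from the list; this only lowers $n$. By Lemma 1(i), the set $k\cup\bigcup B_i$ is connected.

Up to isotopy, the ball of a rational tangle is a thin neighborhood of an arc joining its strings. Making $F$ transverse to these arcs, we may assume that $F$ is {\it standard}: it meets each rational ball in a possibly empty family of parallel discs separating the strings, and misses the other balls. A ball met by $F$ is cut into {\it slabs} $D^2\times I$ and two {\it pockets}, each containing one unknotted string. The frontier of a slab on $\partial B_i$ is an annulus, and that of a pocket is a twice-punctured disc. An arc in such a frontier, with ends on $F$ and missing $k$, is {\it essential} if it crosses the annulus or separates the two punctures. Otherwise it cuts off a disc missing $k$.

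The surface $F$ cuts $S_0$ into {\it pieces}, and cuts the equators that it meets into arcs called {\it sides}. Each side contains at most one puncture. Indeed, a rational tangle is determined by the boundary of its separating disc, and if that curve misses an arc of the equator between two punctures, the tangle is one of those we removed.

\begin{lemma}
$F$ can be isotoped to a standard position in which
\begin{enumerate}
\item[(a)] $F\cap S_0$ consists of arcs, and $F\cap B_\pm$ consists of discs;
\item[(b)] every side without punctures is essential;
\item[(c)] no essential arc in $\partial B_i\cap B_+$ has both ends on the same disc of $F\cap B_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among standard positions minimize, in this order, the number $m$ of discs in the $B_i$, the number of points on the equators, and the number of circles in $S_0$.

(a) A circle of $F\cap S_0$ bounds a disc in $S_0-k$, so an innermost one could be removed by incompressibility and irreducibility. If $F\cap B_\pm$ had a component other than a disc, it would have a compressing disc in $B_\pm$. The boundary of this disc bounds a disc in $F$, which leaves $B_\pm$ and so contains a disc of some $F\cap B_i$. Exchanging the two lowers $m$.

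(b) An inessential side cuts off a disc, and pushing $F$ across it removes points from the equator.

(c) Such an arc $\sigma$, together with an arc of $F\cap B_+$, bounds a disc $\Delta\subset B_+$ whose interior misses $F$. If $\sigma$ lies on a slab, pushing $F$ across $\Delta$ bands two adjacent discs of $F\cap B_i$ into one that can be pushed out of $B_i$. This lowers $m$. If $\sigma$ lies on a pocket, it cuts off a once-punctured disc, whose union with $\Delta$ gives an annulus from $F$ to a meridian. This contradicts Lemma 1(iii).
\end{proof}

Fix such a position. Let $P$ be obtained from $S$ by removing the interiors of $r$ of the balls, including all those that $F$ meets; for example $P=S_0$. For a component $Q$ of $P$ cut along $F$, let $s(Q)$ be its number of sides and put
$$d(Q)=s(Q)-2\chi(Q).$$
By (a), $F$ meets $P$ and $s(Q)\ge1$. The sides of $Q$ contain an even number of punctures in all, since strands have two ends and tangles have four. So if $Q$ were a disc with one side, that side would have no puncture, contradicting (b) and (c). Therefore $d(Q)\ge1$ unless $Q$ is a {\it rectangle}, that is, a disc with two sides, in which case $d(Q)=0$. Each arc of $F\cap P$ contributes 2 to $\sum s(Q)$ and raises $\sum\chi(Q)$ by 1, so
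\begin{equation}\label{index}
\sum_Q d(Q)=-2\chi(P)=2r-4.
\end{equation}

Say that a strand is {\it parallel to $F$} if it is an edge of a quadrilateral in $S_0$ whose opposite edge lies on $F$, whose other two edges lie on equators, and whose interior misses $F\cup k$. Choose one quadrilateral for each such strand, and attach thin neighborhoods of these quadrilaterals to the pockets. This joins the pockets into {\it chains}; a chain may be a single pocket. No chain closes up. For the string of a pocket is unknotted, so the quadrilaterals extend across the pockets, and a closed chain would give an annulus from $F$ to a component of $k$, against Lemma 1(iii). Thus a chain, like a pocket, is a ball that meets $F$ in a disc and has a twice-punctured disc as its frontier. Essential arcs on it are defined as before.

\begin{proposition}
Let $W$ be the closure of a component of $S^3-F$. Suppose that $W$ contains $c(W)$ chains, and $h(W)$ pieces that are not rectangles. Then
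$$g\le h(W)+c(W).$$
\end{proposition}

\begin{proof}
By duality $H_2(W)=0$ and $\dim H_2(W,F)=g$. So $H_2(W,F)$ injects into $H_1(F)$, and by Lemma 1(ii) every disc, annulus or M\"obius band in $W-k$ with boundary on $F$ is zero in $H_2(W,F)$.

The complex $K=W\cap(S_0\cup\bigcup\partial B_i)$ cuts $W$ into balls. Hence the space $Z=H_2(K\cup F,F)$ of relative cycles in $K$ maps onto $H_2(W,F)$. It suffices to find $h(W)+c(W)$ linear conditions on $z\in Z$ that force $[z]=0$. Let $V$ be the union of the slabs, the chains, and the balls $B_i$ missed by $F$ that lie in $W$. Its components are balls meeting $F$ in discs, if at all, so $H_2(V,V\cap F)=0$.

The first $h(W)$ conditions say that every piece in $z$ is a rectangle. A rectangle either misses $k$, or contains a single strand, which is parallel to $F$ and so lies in a chain. In the second case the part of the rectangle outside $V$ is a disc bounded by an arc on $F$ and an arc on that chain. So the part of $z$ outside $V$ consists of disjoint discs missing $k$, each attached to slabs or chains along one or two arcs.

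The other $c(W)$ conditions say that each chain receives an even number of essential arcs. For a slab this is automatic, because its arcs bound, modulo $F$, the part of $z$ in the slab.

On the frontier of each slab or chain the essential arcs are parallel. Pair off consecutive ones. Each pair cobounds a rectangle in the frontier, and each inessential arc cuts off a disc. These rectangles and discs miss $k$ and are nested or disjoint, so they become disjoint when pushed into $V$ to different depths. Together with the part of $z$ outside $V$ they form a surface $A\subset W-k$ with boundary on $F$. It is made of discs glued along at most two arcs each, so its components are discs, annuli and M\"obius bands, and $[A]=0$. Since $z+A$ is a relative cycle in $V$, also $[z]=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For a piece $Q$, let $p(Q)$ be the number of punctures on its sides whose strands are not parallel to $F$. This number is even. Each chain has two such punctures, so there are $\frac12\sum p(Q)$ chains in all.

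We check that $p(Q)\le d(Q)$. If $Q$ is not a disc, then $p(Q)\le s(Q)\le d(Q)$. If $Q$ is a disc and $p(Q)>0$, cut it along the strands that are not parallel to $F$, and take two outermost discs. Each of them contains a whole side, since otherwise the strand cutting it off would be parallel to $F$. These two sides do not contribute to $p(Q)$, so $p(Q)\le s(Q)-2=d(Q)$.

As $p(Q)$ is even, it follows that $1+\frac12p(Q)\le d(Q)$ whenever $d(Q)\ge1$. Adding the inequalities of Proposition 2 for the two sides of $F$ and using (\ref{index}) gives
$$2g\le\sum_{d(Q)\ge1}\Big(1+\tfrac12p(Q)\Big)\le\sum_Q d(Q)=2n-4.$$
So $g\le n-2$. This forces $n\ge3$, and then $n-2\le 2n-4$.
\end{proof}

A crossing is a rational tangle, and so is a twist region. This gives the following improvement of Proposition 3 of \cite{EN}.

\begin{corollary}
If a link has a diagram with $n$ crossings, or with $n$ twist regions, then every closed acylindrical surface in its exterior has genus at most $n-2$.
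\end{corollary}

\section{Acylindrical surfaces and alternating tangles}

A tangle of a decomposition is {\it alternating} if an isotopy fixing the boundary of its ball makes its projection to $S$ alternating. The next result is Theorem 2 of \cite{EN}; we do not need to assume that the knot is prime.

\begin{theorem}
Let $k$ be a knot decomposed into alternating tangles, $n$ of which are rational. Every closed acylindrical surface in the exterior of $k$ has genus $g\le 2n-4$.
\end{theorem}

Let $W$ be the side of $F$ that does not contain $k$, so that $c(W)=0$. The proof rests on two claims, the first of which serves to prove the second.

\begin{claim}
Let $B$ be a ball meeting $k$ in an alternating tangle, and let $C$ be the complementary ball. Then $F$ meets $C$, and the tangle in $C$ is not rational.
\end{claim}

\begin{claim}
$F$ can be isotoped off all the balls $B_i$ whose tangles are not rational.
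\end{claim}

\begin{proof}[Proof of Theorem 2]
By Claim 2 we can put $F$ in the position of Lemma 2. Let $P$ be the sphere $S$ minus the $r\le n$ balls that $F$ meets. The balls missed by $F$ meet $k$, so they lie outside $W$. Hence the pieces in $W$ are also components of $P$ cut along $F$. By Proposition 2 and (\ref{index}), $g\le h(W)\le 2r-4\le 2n-4$.
\end{proof}

\begin{proof}[Proof of Claim 1]
Suppose not. Decompose $k$ into $C$ and the crossings of the alternating diagram in $B$. Then $F$ misses every ball that is not rational, so Lemma 2 applies. We will show that $h(W)=0$, which gives $g=0$ by Proposition 2, a contradiction.

Consider a ball met by $F$. By (b), the curves of $F$ meet its equator minimally in the punctured sphere. They cut each hemisphere into discs. Call such a disc a {\it corner} if it is bounded by one arc of $F$ and one side; by (b), this side contains a puncture. Each hemisphere has at least two corners. No puncture lies in a corner of both hemispheres, since no curve of $F$ encircles a single puncture. So there are exactly two upper corners. At a crossing the discs of $F$ are the usual saddles, and the upper corners contain the ends of the undercrossing string. An upper disc that is not a corner is bounded by at least two arcs of $F$. An arc across it joining two of them is essential by minimality, so by (c) they belong to different curves of $F\cap\partial B_+$.

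The curves of $F\cap\partial B_+$ cut the sphere $\partial B_+$ into regions. Let $R$ be a region that is a disc. It is bounded by a single curve, so it meets the hemispheres crossed by $F$ only in corners, and by (a) it contains at least one corner. Suppose that $R$ misses $k\cap C$. Since the diagram alternates, the strands in $R$ match the ends of overcrossing strings in $R$ with the ends of undercrossing strings in $R$. But a crossing missed by $F$ contributes equally many of each kind, and a corner contributes only an undercrossing end. This is impossible, so $R$ meets $k\cap C$.

If $F$ meets the ball $C$, then $R$ contains one of its two upper corners. If $F$ misses $C$, or $C$ was removed from the list, then at most two regions meet $k\cap C$. In every case at most two regions are discs. So the tree dual to the curves is a path, and all the other regions are annuli. The disc regions meet $k$, so each region in $W$ is an annulus. By (b) and (c), every side in such an annulus joins its two boundary curves. The sides therefore cut it into rectangles, and $h(W)=0$.
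\end{proof}

\begin{proof}[Proof of Claim 2]
Let $\Sigma$ be the union of the boundaries of the balls that are not rational, and isotope $F$ to minimize the number of curves of $F\cap\Sigma$. By Claim 1, $F$ is not contained in one of these balls, so it suffices to show that $F\cap\Sigma$ is empty. Suppose it is not.

By minimality and Lemma 1(iii), every curve separates two punctures of its sphere from the other two, so the curves on each sphere are parallel. Their number is even because $k$ lies on one side of $F$. The annulus between two consecutive curves is not boundary parallel in $M_F$, by minimality. So it compresses, and its boundary curves bound discs in $F$. An innermost disc $D\subset F$ meets $\Sigma$ only in its boundary, which lies on some sphere $\partial B$. Let $E$ be the ball bounded by $\partial B$ that contains $D$.

Let $\gamma$ be a curve of $F\cap\partial B$ next to $\partial D$. Push the union of $D$ and the annulus between $\partial D$ and $\gamma$ slightly into $E$. This gives a disc that misses $\Sigma$ and meets $F$ only in its boundary, a parallel copy of $\gamma$. That boundary bounds a disc in $F$, which also misses $\Sigma$, since otherwise exchanging the two discs would contradict minimality. So $\gamma$ bounds a disc of $F\cap E$ with interior disjoint from $\Sigma$. Repeating the argument, we find that $F\cap E$ consists of discs separating the strings of $E$.

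The two outermost discs cut off balls that contain one string each and whose interiors miss $F$. The boundary of such a ball gives an incompressible annulus in $M_F$ bounded by two meridians. This annulus is boundary parallel, necessarily on the side away from $F$, so the string is unknotted. Hence the tangle in $E$ is rational. This contradicts the choice of $B$ if $E=B$, and contradicts Claim 1 otherwise.
\end{proof}

\end{document}
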